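\documentclass[a4paper,11pt]{report}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bor}{\mathcal{B}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\Gen}{\mathcal{G}}
\newcommand{\fin}{\hfill$\square$\medskip}
\newtheorem{Th}{Theorem}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Def}{Definition}
\begin{document}

\begin{center}
{\large\bf RESURGENCE OF CANARD VALUES,\\
AND ALL THE SINGULARITIES OF THE VAN DER POL SERIES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Introduction}

Consider the forced Van der Pol equation $\eps\ddot u+(u^2-1)\dot u+u=\alpha$, with $\eps$ small. If $v=\dot u$ is regarded as a function of $u$, it becomes
\[
\eps v\frac{dv}{du}=(1-u^2)v+\alpha-u .
\]
For certain $\alpha$ near $1$ it has canards, that is, solutions which follow the repelling branch of the slow curve \cite{BCDD}. These values of $\alpha$ share the expansion
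\[
\hat\alpha=1+\sum_{n\ge1}a_n\eps^n=1-\frac{\eps}{8}-\frac{3\eps^2}{32}-\cdots .
\]
This series is Gevrey \cite{CD}, so its Borel transform
\[
\widetilde a(\xi)=\sum_{n\ge0}a_{n+1}\frac{\xi^n}{n!}
\]
converges near $0$. Fruchard and Sch\"afke \cite{FS} constructed two conjugate complex canard values $\alpha^\pm$ and bounded their difference. Matzinger \cite{M1,M2} followed the solutions up to the second turning point $u=-1$ and proved that
\begin{equation}\tag{M}\label{eq:M}
\alpha^+-\alpha^-\sim \frac{8\sqrt2\,i}{\sqrt\pi\,e^{4/3}}\,\frac{e^{-4/(3\eps)}}{\sqrt\eps},
\qquad
a_n\sim-\frac{4\sqrt3}{\pi e^{4/3}}\Bigl(\frac{3n}{4e}\Bigr)^n .
\end{equation}
These formulas reflect the first singularity of $\widetilde a$, at $\xi=4/3$. Later work refined the study of the first singularity: see \cite{M3} for the Brusselator, and Pavis d'Escurac \cite{P}, who describes it on the principal sheet by means of the composite expansions of \cite{FS2}. We know of no result on the further singularities of $\widetilde a$.

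\medskip
We determine the whole singular set. \emph{The function $\widetilde a$ extends to the universal cover of $\CC\setminus\frac43\NN^*$, and each of the points $\frac43,\frac83,4,\dots$ is a singularity.} In particular $\hat\alpha$ is resurgent in the sense of \'Ecalle \cite{E}, and neither $0$ nor any negative point is singular on any sheet. In Chapter~\ref{ch:vdp} we replace the first formula of \eqref{eq:M} by an exact equation. It gives a convergent series in powers of $e^{-4/(3\eps)}$, with an explicit equivalent for every term. From this we obtain the leading behaviour of $\widetilde a$ at each point $4k/3$ and the contribution of that point to $a_n$. The case $k=1$ is \eqref{eq:M}.

The continuation to all sheets is proved in Chapter~\ref{ch:gen} for a general equation with polynomial relief. The canard point may have any order, and the number and position of the other turning points are arbitrary. This covers the canard series at a simple fold of every equation $\eps\ddot u+\varphi(u)\dot u+u=\alpha$ with $\varphi$ polynomial. In that generality we locate the possible singularities but do not claim that they all occur. Chapter~\ref{ch:bru} treats the Brusselator, for which the singular set is exactly $\frac23\NN^*$.

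\medskip
The method borrows from several sources. Descending paths and the construction of canards by gluing solutions at the turning point come from \cite{BFSW,FS,M1}. The Stokes data that we attach to turning points are modelled on the Martinet--Ramis invariants of a saddle-node \cite{MR}. Following such data while the direction of summation crosses a critical value is classical in exact WKB analysis \cite{DDP}, and Kontsevich and Soibelman \cite{KS} propose wall-crossing as a general source of resurgence. Here we show that the nonlinear data, evaluated at the canard value, form a closed system under these crossings. They also carry a conserved weight, which excludes the singularities at $0$ and on the negative axis.

\chapter{Definitions, elementary properties}

\section{Normal form}

We study the equation
\begin{equation}\label{eq:E}
\eps w'=f(x)N(w)+\eps\,G(x,w,a,\eps),\qquad a\in\CC^p,
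\end{equation}
under the following hypotheses (H).
\begin{itemize}
\item $f$ is a polynomial with a zero of order $p\ge1$ at $0$. Its zeros are the \emph{turning points}; they form a set $\Sigma$.
\item $N$ is holomorphic near $0$ and $N(w)=w+O(w^2)$.
\item $G=P/Q$, where $Q(x)$ is a polynomial whose roots are simple and lie in $\Sigma\setminus\{0\}$. The numerator $P$ is a polynomial in $x$ of degree less than $\deg Q+\deg f$, with coefficients holomorphic near $(w,a,\eps)=(0,a_1,0)$.
\item If $G(x,0,a,0)=\sum_jG_j(a)x^j$, the map $(G_0,\dots,G_{p-1})$ vanishes at $a_1$ and has an invertible differential there.
\end{itemize}
There is a unique formal solution $\hat w=\sum_{n\ge1}w_n(x)\eps^n$, $\hat a=\sum_{n\ge0}a_{n+1}\eps^n$ with all $w_n$ holomorphic at $0$. Indeed, at each further order $fw_{n+1}+\partial_aG(x,0,a_1,0)a_{n+1}$ is a known function, and divisibility by $x^p$ fixes $a_{n+1}$. We call $\hat a$ the \emph{canard series} and define $\widetilde a$ as in the introduction.

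For example, take $\eps\ddot u+\varphi(u)\dot u+u=\alpha$, where the polynomial $\varphi$ has a simple zero $u_0$. Put $x=u-u_0$, $\alpha=u_0+\eps a$, $v_0=-x/\varphi$ and $\dot u=v_0(1+w)$. We obtain \eqref{eq:E} with
\begin{equation}\label{eq:Lienard}
f=\frac{\varphi^2}{x},\qquad N=\frac{w}{1+w},\qquad
G=\frac{a}{v_0^2(1+w)}-\frac{v_0'}{v_0}(1+w),
\end{equation}
and (H) holds with $p=1$.

\section{Moderate functions and Borel transform}

Let $R(x)=\int_0^xf$. The \emph{walls} are the directions $0$, $\pi$ and the arguments of the nonzero numbers $R(t)-R(t')$, for $t,t'\in\Sigma$. The \emph{chambers} are the open arcs between consecutive walls. For a direction $\theta$ and a chamber $I$, put
\[
S_\theta=\{|\arg\eps-\theta|<\pi/2\},\qquad S_I=\bigcup_{\theta\in I}S_\theta .
\]
All estimates are meant for small $|\eps|$, uniformly on closed subsectors and for $a$ in a fixed polydisc centred at $a_1$. A function is \emph{moderate} if, in this sense, it is holomorphic and $O(|\eps|^{-C})$ for some $C$.

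Let $\eta$ run over a closed discrete subset of $e^{i\theta}[0,+\infty[$, and let the $\phi_\eta$ be moderate. We write $\phi\simeq\sum e^{-\eta/\eps}\phi_\eta$ on $S_\theta$ if, for every $M$, the difference between $\phi$ and the sum over $|\eta|<M$ is $\exp(-Me^{i\theta}/\eps)$ times a moderate function.

For $\phi$ moderate on $S_I$ and a large base point $s_0$, put
\[
J_\sigma\phi(\xi)=\frac1{2\pi i}\int_{s_0}^{\infty e^{i\sigma}}e^{\xi s}\phi(1/s)\,\frac{ds}{s},
\qquad \Bor\phi=J_{\sigma_1}\phi-J_{\sigma_2}\phi .
\]
Here $\arg\xi\in I$, the angle $\sigma_1+\arg\xi$ is slightly larger than $\pi/2$, and $\sigma_2+\arg\xi$ is slightly smaller than $-\pi/2$. The function $\Bor\phi$ is holomorphic in the whole sector $\arg\xi\in I$, and $\Bor\eps^n=\xi^n/n!$.

\begin{Lem}\label{lem:cross}
Let the wall $\theta$ separate the chambers $I$ and $I'$. Suppose that $\phi$ is moderate on $S_I$ and that $\phi\simeq\sum e^{-\eta/\eps}\phi_\eta$ on $S_\theta$, with all $\phi_\eta$ moderate on $S_{I'}$. Let $\xi_0\ne0$ have argument $\theta$.
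\begin{enumerate}
\item If $\xi_0$ is not one of the $\eta$, then $\Bor\phi$ extends holomorphically to a neighbourhood of $\xi_0$. On the side of $I'$ the extension equals $\sum_{|\eta|<|\xi_0|}\Bor\phi_\eta(\xi-\eta)$.
\item Suppose that $\theta=0$, that $I$ is the lower chamber, and that $\phi_{\xi_0}\sim c\,\eps^{-b}$ on $S_0$ with $c\neq0$ and $b>0$. As $\xi\to\xi_0$ nontangentially from below,
\[
\Bor\phi(\xi)\sim-\frac{c\,\Gamma(b)}{2\pi i}\,(\xi_0-\xi)^{-b}.
\]
\end{enumerate}
\end{Lem}

By rotation and conjugation we may assume that $\theta=0$ and that $I$ is the lower chamber. Write $\phi=\sum_{\eta<\xi_0}e^{-\eta/\eps}\phi_\eta+\rho$. For $\xi$ just below $\xi_0$, split $J_{\sigma_2}\phi$ accordingly and rotate the half-lines. For a small fixed $\delta>0$ we get
\[
\Bor\phi(\xi)=J_{\pi/2+\delta}\phi(\xi)-\sum_{\eta<\xi_0}J_{-\pi/2-\delta}\phi_\eta(\xi-\eta)-J_{\sigma_2}\rho(\xi).
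\]
All terms but the last are holomorphic near $\xi_0$. In case 2, $\rho\sim c\,\eps^{-b}e^{-\xi_0/\eps}$, and Euler's integral gives the stated equivalent for the last term. In case 1, $\rho$ decays with an exponent larger than $\xi_0$. We can then replace $\sigma_2$ by $0$, and the last term is also holomorphic near $\xi_0$. For $\Im\xi>0$, rotate the first and the last integrals to a common direction slightly smaller than $\pi/2$. Their difference is the integral of $\phi-\rho$, which gives the stated sum.\fin

\section{Relief and descending paths}

We use $z=R(x)$ as a local coordinate and measure lengths with $|dz|$. Let $\varrho(x)$ be the minimum of $1$ and the distance from $x$ to $\Sigma$. With $g=G/f$, the equation reads
\[
\frac{dw}{dz}=\frac{N(w)}{\eps}+g(x,w).
\]
By (H), $g$ and its derivatives in $w$ are $O(1/\varrho)$, and they are $O(1/x)$ at infinity. Given $\kappa>0$, choose $r$ small and then $L_0\ge8/\kappa$ so large that, for $|w|\le r$ and $\varrho\ge L_0|\eps|$,
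\[
|N'(w)-1|+|\eps\,\partial_wg|\le\kappa/2,\qquad |\eps\,g(x,0)|\le\kappa r/10 .
\]

\begin{Def}
A piecewise $C^1$ path with arc length $s$ is \emph{descending} if $\Re\bigl(\eps^{-1}dz/ds\bigr)\le-\kappa/|\eps|$ and $\varrho\ge L_0|\eps|$ along it.
\end{Def}

On such a path let $w$ be a solution, and let $\bar w$ be a function with residual $\Err=d\bar w/dz-N(\bar w)/\eps-g(x,\bar w)$. While both are bounded by $r$,
\begin{equation}\label{eq:contr}
\frac{d}{ds}|w-\bar w|\le-\frac{\kappa}{2|\eps|}|w-\bar w|+|\Err| .
\end{equation}
Taking $\bar w=0$ shows that transport along the path maps each of the discs $|w|\le r$ and $|w|\le r/4$ into itself. Taking $\Err=0$ shows that it contracts exponentially. Since $\log\varrho$ is Lipschitz with constant $1/(L_0|\eps|)$, we also have, for $0\le j\le2$,
\begin{equation}\label{eq:approx}
|\Err|\le M\varrho^{-j}\quad\Longrightarrow\quad
|w-\bar w|\le\frac{4M|\eps|}{\kappa}\varrho^{-j}+2r\,e^{-\kappa s/(2|\eps|)} .
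\end{equation}
Here $s$ is counted from the start of the part of the path under consideration.

We need a normalisation at infinity. Let $d=\deg R$. Identifying powers of $1/x$ gives a function $w_\infty=\eps\sum_{j=1}^d\gamma_j(a,\eps)x^{-j}$ with residual $O(x^{-d-1})$, the $\gamma_j$ being holomorphic at $(a_1,0)$. Put
\[
\ell(x,w)=f(x)\frac{N'(w)-1}{\eps}+\partial_wG(x,w),\qquad
\Lambda(x)=\int_{X_0}^x\ell\bigl(y,w_\infty(y)\bigr)dy ,
\]
where $X_0$ is large and fixed and $|x|\ge X_0$. Every determination of $\Lambda$ is holomorphic in $(a,\eps)$ at $(a_1,0)$. A path going to infinity is always given together with a determination, and different determinations count as different paths.

\begin{Lem}\label{lem:paths}
\begin{enumerate}
\item On a descending path $A$ coming from infinity there is a unique solution $w_A$ bounded by $r$. It satisfies $|w_A|\le r/4$ and $w_A=O(\eps/\varrho)$.
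\item Let $B$ be a descending path going to infinity. For $x\in B$ and $|w|<r$, let $w(x')$ be the solution equal to $w$ at $x$. The limit along $B$
\[
h_B(x,w)=\lim_{x'\to\infty}e^{-R(x')/\eps-\Lambda(x')}\,\frac{\partial w(x')}{\partial w}
\]
exists, and the form $h_B\,dw$ is invariant under transport. For bounded $x$, the function $e^{R(x)/\eps}h_B$ and its reciprocal are $O(|\eps|^{-C})$, and $\partial_w\log h_B=O(1)$.
\item Let $A$ (or $B$) vary in a continuous family of descending paths which are half-lines of the $z$-plane near infinity. Then the $w_A$ (or the forms $h_B\,dw$) are obtained from one another by transport along the curve described by the finite endpoint. They are holomorphic in $(a,\eps)$.
\end{enumerate}
\end{Lem}

For 1, start with the value $0$ at points of $A$ that recede to infinity. These solutions converge by \eqref{eq:contr}, which also gives uniqueness. The estimate is \eqref{eq:approx} with $\bar w=0$.

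For 2, we have
\[
\frac{\partial w(x')}{\partial w}=\exp\Bigl(\frac{R(x')-R(x)}{\eps}+\int_x^{x'}\ell\Bigr).
\]
A descending path crosses the levels of the relief $\Re(z|\eps|/\eps)$ at a speed at least $\kappa$. Hence $\int ds/\varrho=O(\log|1/\eps|)$ on a bounded part. By \eqref{eq:approx}, the integral of $\ell$ over that part is also $O(\log|1/\eps|)$. For $|x|\ge X_0$, inequality \eqref{eq:contr} gives
\[
w-w_\infty=O(\eps x^{-d-1})+O(e^{-\kappa s/(2|\eps|)}).
\]
As $\ell-\Lambda'=O(|f|\,|w-w_\infty|/|\eps|)$, the integral of $\ell-\Lambda'$ converges, is bounded, and has a tail $O(1/x)$. This gives the limit and its bounds. Invariance is the chain rule. Finally, $\partial_w\log h_B$ is the integral in $z$ of $(N''/\eps+\partial_w^2g)\,\partial w(x')/\partial w$, which is $O(|\eps|^{-1}e^{-\kappa s/(2|\eps|)})$.

For 3, the bounded parts of the paths are dealt with by analytic continuation of solutions. Two neighbouring half-lines can be joined arbitrarily far away by a segment that is descending for the constant $\kappa/2$. Using such a junction changes $w_A$ by an amount that tends to $0$, by contraction. It changes $\log h_B$ by $O(1/x)$. So the limits agree. They are locally uniform in $(a,\eps)$, hence holomorphic.\fin

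\section{Stokes data at the turning points}

Fix a direction $\theta$. From a turning point $t$ of order $m$ there issue $2m+2$ \emph{branches} on which $e^{-i\theta}(R-R(t))$ is real. They go alternately up (positive values) and down (negative values).

A \emph{ray} from $t$ follows a branch to infinity. If it meets another turning point, it leaves along one of the two neighbours of the branch by which it arrived. Thus, seen in the $z$-plane, it passes that point on the left or on the right. A \emph{left ray} always passes on the left, and a \emph{right ray} always on the right. If $\theta$ is not a wall, a ray meets no further turning point. Rays going up are denoted by $A$, and rays going down by $B$.

Rays are made into descending paths as follows. Let $|\arg\eps-\theta|\le\pi/2-2\delta$. On each branch mark a \emph{vertex} at distance $L_1|\eps|$ from $t$. Join the vertices of two neighbouring branches by the path whose image in the $z$-plane is the broken line through the three points
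\[
R(t)+L_1|\eps|e^{i\theta},\qquad R(t)\pm i\delta L_1|\eps|e^{i\theta},\qquad R(t)-L_1|\eps|e^{i\theta}.
\]
For $\kappa$ small and $L_1$ large, all paths made of these detours and of pieces of branches are descending when travelled downwards.

If the rays $A$ and $B$ leave $t$ along neighbouring branches, we define at both of their vertices the first integral
\[
H_{AB}(w)=e^{R(t)/\eps}\int_{w_A}^{w}h_B\,dw .
\]
By Lemma~\ref{lem:paths} it is univalent on a disc of fixed radius around $w_A$.

\begin{Def}
If $A,A'$ leave $t$ on the two sides of $B$, we define the \emph{translation}
\[
\tau_t(A,A';B)=H_{AB}(w_{A'}).
\]
If $B,B'$ leave $t$ on the two sides of $A$, we define the germ
\[
\psi_t(A;B,B')(c)=H_{AB'}\circ H_{AB}^{-1}(c)=\sum_{k\ge1}\psi_{t,k}\,c^k .
\]
The functions $\tau_t$ and $\psi_{t,k}$ of $(a,\eps)$ are the \emph{Stokes data} of the direction $\theta$. The $\psi_{t,1}$ are called \emph{multipliers}.
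\end{Def}

Exchanging $B$ and $B'$ inverts $\psi_t$, so the reciprocal of a multiplier is a multiplier.

\begin{Lem}\label{lem:data}
The Stokes data are moderate on $S_\theta$, and $\psi_t$ is holomorphic and $O(|\eps|^{-C})$ on a disc $|c|\le|\eps|^{C}$. The data of the directions in a chamber $I$ glue to moderate functions on $S_I$. If the wall $\theta$ is the lower (resp.\ upper) end of $I$, these functions are, on $S_\theta$, the data formed with left (resp.\ right) rays.
\end{Lem}

The bounds follow from part 2 of Lemma~\ref{lem:paths}, since $(R-R(t))/\eps$ is bounded at the vertices. By part 3, the data do not depend on $\delta$ and $L_1$.

Now let $\theta$ be arbitrary, let $\theta'$ be slightly larger, and let $\arg\eps$ be near $\theta$. Turn the direction continuously from $\theta'$ back to $\theta$. When a ray approaches a turning point, keep it away by a detour of the above shape. The paths remain descending and end as the left rays of $\theta$. By Lemma~\ref{lem:paths}, the data and the solutions $w_A$ do not change. The identities extend in $\eps$ by analytic continuation. Smaller $\theta'$ give the right rays in the same way. This proves the last two assertions.\fin

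\section{Canard values}

Let $I$ be a chamber. Let $A_0,\dots,A_p$ be the rays going up from $0$, in cyclic order, and let $B_l$ be a ray going down between $A_{l-1}$ and $A_l$. Put
\[
T_I=\bigl(\tau_0(A_{l-1},A_l;B_l)\bigr)_{1\le l\le p}.
\]
This vector depends on a choice of determinations of $\Lambda$, and every choice is allowed. With ${\eps'}^{p+1}=\eps$, we use the coordinates $b_j={\eps'}^{j-p}G_j(a)$, $0\le j<p$, and the norm $|b|=\max|b_j|$.

\begin{Lem}\label{lem:canard}
There is a unique $a=a_I(\eps)$ with $|b|\le1$ for which all the $w_{A_l}$ are the same solution near $0$. It is holomorphic and bounded on $S_I$. All translations $\tau_0$ of the chamber vanish at $a_I$, and $1/\det\partial_aT_I(a_I)$ is moderate. If the wall $\theta$ separates $I$ from $I'$, then $a_I-a_{I'}$ is exponentially small on $S_\theta$. Finally, $\Bor a_I=\widetilde a$ near $0$.
\end{Lem}

For $|b|\le2$ we have $g(x,0)=O(1)$ on the rays near $0$. So $w_{A_l}=O(\eps)$ there, by \eqref{eq:approx}. Let $f_p$ be the coefficient of $x^p$ in $f$. With $x=\eps'X$ and $w=\eps W$, the equation becomes, for bounded $X$ and $W$,
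\[
W'=f_pX^pW+G_p(a_1)X^p+\sum_{j<p}b_jX^j+O(\eps').
\]
Hence $w_{A_l}/\eps$ extends to every fixed disc of the $X$-plane. Every limit of it as $\eps\to0$ solves the limiting linear equation and is bounded along the $l$-th branch. That solution is unique, and variation of constants gives
\[
\frac{w_{A_l}(0)}{\eps}=-\frac{G_p(a_1)}{f_p}+\sum_{j<p}C_j\,b_j\,e^{2\pi il(j+1)/(p+1)}+o(1),\qquad C_j\ne0 .
\]
Therefore the map $D=\eps^{-1}\bigl(w_{A_l}(0)-w_{A_{l-1}}(0)\bigr)_{1\le l\le p}$ tends uniformly to an invertible linear function of $b$. On $|b|\le1$ it is then bi-Lipschitz and has exactly one zero $a_I$, which is holomorphic in $\eps$. The translations at $0$ vanish at $a_I$. At that point, the $l$-th row of $\partial_aT_I$ is the $l$-th row of $\eps\,\partial_aD$, multiplied by $h_{B_l}$ and by the derivative of the transport from $0$ to the vertex. The latter is bounded above and below. This gives the assertion on the determinant.

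On a wall, a left ray and the corresponding right ray share a segment of fixed length next to $0$. By contraction, the two maps $D$ are exponentially close, and so are their zeros.

Take for $a$ and $\bar w$ truncations of $\hat a$ and $\hat w$ of high order. Then \eqref{eq:approx} shows that $D$ is smaller than any prescribed power of $\eps$. So $\hat a$ is the asymptotic expansion of $a_I$. We now use two classical results \cite{LR}. By the Ramis--Sibuya theorem, bounded functions on sectors covering a punctured disc, with exponentially small differences, have a common Gevrey expansion of order $1$. By Watson's theorem, a function with such an expansion on a sector wider than $\pi$ is its Borel sum. Hence $\Bor a_I=\widetilde a$ near $0$.\fin

\chapter{The Van der Pol canards}\label{ch:vdp}

\section{An exact equation for the difference of the canard values}

With $x=u-1$ and $\alpha=1+\eps a$, formula \eqref{eq:Lienard} gives
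\[
f=x(x+2)^2,\qquad G=\frac{a(x+2)^2}{1+w}+\frac{1+w}{x+2},\qquad a_1=-\frac18 .
\]
The turning points are $0$ and $-2$, and $R(-2)=4/3$. The chambers are $I_+=\,]0,\pi[$ and $I_-=\,]-\pi,0[$. We denote their canard values by $a_+$ and $a_-$. The values $\alpha^\pm$ of \cite{FS,M1} are $1+\eps a_\mp$. Put
\[
\omega=\frac43,\qquad\beta=\frac32,\qquad\lambda=\frac83,\qquad
K=\frac{8\sqrt2\,i}{\sqrt\pi\,e^{4/3}},\qquad
c_k=\frac{(k\lambda)^{k-1}}{k!}K^k .
\]
We shall prove the following theorem.

\begin{Th}\label{th:trans}
There are functions $\phi_k$, moderate on $S_{I_+}$, such that on $S_0$
\[
a_--a_+=\sum_{k\ge1}e^{-k\omega/\eps}\phi_k(\eps),\qquad
\phi_k(\eps)\sim c_k\,\eps^{-k\beta}\quad(\eps\to0).
\]
The series converges: $|\phi_k|\le(C|\eps|^{-\beta})^k$ on closed subsectors of $S_0$.
\end{Th}

Take $\theta=0$. The rays going up from $0$ are the positive axis $E$ and two rays $A_+$ and $A_-$. These follow the segment from $0$ to $-2$ and pass $-2$ on the left and on the right respectively. Write $w_\pm$ for $w_{A_\pm}$, and $A_\pm^*$ for the parts of $A_\pm$ beyond $-2$. Let $B^*$ be a left ray going down from $-2$ through $0$, and let $B$ be its part beyond $0$. The two translations
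\[
T=\tau_0(E,A_+;B),\qquad \tau=\tau_{-2}(A_+^*,A_-^*;B^*)
\]
are data of the chamber $I_+$. By invariance of $h_B\,dw$, we have $H_{EB}(w_-)=T+e^{-\omega/\eps}\tau$. Hence
\begin{equation}\label{eq:exact}
T(a_+,\eps)=0,\qquad T(a_-,\eps)+e^{-\omega/\eps}\,\tau(a_-,\eps)=0 .
\end{equation}
With $\Phi(a)=-(a-a_+)\tau(a)/T(a)$, the second equation reads
\begin{equation}\label{eq:Lagrange}
a_--a_+=e^{-\omega/\eps}\,\Phi(a_-).
\end{equation}

\section{Estimate of $\Phi$}\label{sec:Phi}

\begin{Lem}\label{lem:Phi}
On $S_0$, uniformly for $a$ in a fixed disc centred at $a_1$, the function $\Phi$ is holomorphic and $\Phi(a)\sim K\eps^{-\beta}e^{\lambda(a-a_1)}$.
\end{Lem}

Near $0$ we have $g=O(\varrho^{-1/2})$. By \eqref{eq:approx}, $w_E$ and $w_\pm$ are $O(\eps\varrho^{-1/2})$ there. With $x=\sqrt\eps X$ and $w=\sqrt\eps W$, the equation becomes $W'=4XW+4(a-a_1)+O(\sqrt\eps)$. As in Lemma~\ref{lem:canard}, the three solutions extend to bounded $X$, and
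\begin{equation}\label{eq:D0}
D_0:=(w_+-w_E)(0)=2\sqrt{2\pi\eps}\,\bigl(a-a_1+o(1)\bigr).
\end{equation}
Put $D_1=(w_--w_+)(0)$. On a disc $w=O(\sqrt\eps)$, both $h_B$ and the derivative of the transport from $0$ to the vertex of $B$ are constant up to a factor $1+O(\sqrt\eps)$. Therefore
\begin{equation}\label{eq:ratio}
\Phi(a)=-e^{\omega/\eps}D_1\,\frac{a-a_+}{D_0}\,\bigl(1+o(1)\bigr).
\end{equation}
By \eqref{eq:D0}, $D_0$ has the single simple zero $a_+$, and $D_0/(a-a_+)\sim2\sqrt{2\pi\eps}$ uniformly. It remains to estimate $D_1$.

\medskip
We first carry the difference $w_--w_+$ along the segment. The function $\bar w=-\eps g(x,0)$ has residual $O(\eps\varrho^{-2})$ everywhere and $O(\eps\varrho^{-3/2})$ near $0$. By \eqref{eq:approx}, $w_\pm-\bar w$ is $O(\eps^2\varrho^{-2})$, and $O(\eps^2\varrho^{-3/2})$ near $0$. The logarithmic derivative of $w_--w_+$ is $f/\eps$ plus the mean of $\ell(x,\cdot)$ between $w_+$ and $w_-$. Since $N'(w)=1-2w+O(w^2)$, it equals
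\[
\frac f\eps+\ell_0+f\cdot O(\eps\varrho^{-2}),\qquad
\ell_0=(2G+\partial_wG)(x,0,a)=\frac3{x+2}+a(x+2)^2 .
\]
Near $0$ the factor $\varrho^{-2}$ can be replaced by $\varrho^{-3/2}$. Between $0$ and its vertex, $\ell$ is bounded and $x=O(\sqrt\eps)$.

Let $\zeta=(R(x)-\omega)/\eps$. For $M$ large, let $x_M$ be the point of $]-2,0[$ where $|\zeta|=M$, and let $\zeta_M$ be the value of $\zeta$ there. Integration from $x_M$ to $0$ gives
\begin{equation}\label{eq:transport}
D_1=(w_--w_+)(x_M)\;e^{-\omega/\eps-\zeta_M}\,\frac{8\,e^{8a/3}}{(x_M+2)^3}\,
\bigl(1+O(1/M)+o(1)\bigr).
\end{equation}
For fixed $M$, we have $(x_M+2)^3\sim-\frac32\eps\zeta_M$.

\medskip
Next we look near $-2$. For $\zeta$ in a compact set avoiding $0$, the equation tends to the inner equation
\[
\frac{dW}{d\zeta}=\frac W{1+W}+\frac{1+W}{3\zeta},
\]
which does not contain $a$. Every limit of $w_\pm$ is a solution bounded by $r$ on a descending path that comes from infinity and passes on the given side of $\zeta=0$. By contraction this solution $W_\pm$ is unique, and $W_\pm=-1/(3\zeta)+O(\zeta^{-2})$. The logarithmic derivative of $W_--W_+$ is then $1+1/\zeta+O(\zeta^{-2})$. So $W_--W_+=C_0\,\zeta e^\zeta(1+O(1/\zeta))$ in closed subsectors of the left half-plane, for some constant $C_0$.

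The substitution $\zeta=-\frac23X^3$, $Y=-(1+W)/X$ turns the inner equation into $YY'=2XY+2$. We use the following result of Matzinger \cite[\S2.2 and \S2.4]{M1}. This equation has a solution $Y_0^+\sim-1/X$ in the sector $-\pi/6<\arg X<5\pi/6$; if $Y_0^-$ is the conjugate solution, then
\[
(Y_0^+-Y_0^-)(X)\sim\frac{4i}{e}X^2e^{-2X^3/3}\qquad(X\to+\infty).
\]
The ray $A_-$ passes $-2$ with $\Im z<0$, that is, through $0<\arg(x+2)<\pi/3$. So $W_\mp$ corresponds to $Y_0^\pm$, and $C_0=6i/e$. Let $\eps\to0$ and then $M\to\infty$ in \eqref{eq:transport}. We obtain
\[
D_1\sim-\frac{32\,i}{e\,\eps}\,e^{8a/3}\,e^{-\omega/\eps}.
\]
With \eqref{eq:ratio} and $e^{8a_1/3}=e^{-1/3}$, this proves the lemma.\fin

Since $e^{-\omega/\eps}\Phi$ tends to $0$ uniformly on the disc, Lagrange's inversion formula applies to \eqref{eq:Lagrange}. It gives the series of Theorem~\ref{th:trans}, with
\[
\phi_k=\frac1{k!}\,\partial_a^{k-1}\bigl(\Phi^k\bigr)(a_+).
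\]
The bound and the equivalent for $\phi_k$ follow from Lemma~\ref{lem:Phi} and Cauchy's formula. Moreover, $\phi_k$ is a polynomial in $1/\partial_aT(a_+)$ and the derivatives of $T$ and $\tau$ at $a_+$. It is therefore moderate on $S_{I_+}$, by Lemmas~\ref{lem:data} and~\ref{lem:canard}. This proves Theorem~\ref{th:trans}.

\section{Consequences for the Borel transform and the coefficients}

\begin{Th}\label{th:vdp}
\begin{enumerate}
\item The function $\widetilde a$ continues analytically along every path from $0$ that avoids $\omega\NN^*$.
\item Every point of $\omega\NN^*$ is a singularity. On the principal sheet, as $\xi\to k\omega$ nontangentially from below,
\[
\widetilde a(\xi)\sim-\frac{c_k\,\Gamma(k\beta)}{2\pi i}\,(k\omega-\xi)^{-k\beta}.
\]
\item Fix $\eps_0>0$ small. For every $M\ge1$, as $n\to\infty$,
\[
a_{n+1}=\sum_{k=1}^Ma_{n+1}^{(k)}+O\Bigl(\frac{\Gamma(n+(M+1)\beta)}{((M+1)\omega)^n}\Bigr),
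\]
where
\[
a^{(k)}_{n+1}=-\frac1{2\pi i}\int_0^{\eps_0}e^{-k\omega/\eps}\phi_k(\eps)\frac{d\eps}{\eps^{n+1}}
\sim-\frac{c_k}{2\pi i}\,\frac{\Gamma(n+k\beta)}{(k\omega)^{n+k\beta}} .
\]
\end{enumerate}
\end{Th}

Part 1 is a special case of Corollary~\ref{cor:two} below, whose proof does not use this chapter. Part 2 follows from Lemma~\ref{lem:cross} and Theorem~\ref{th:trans}, because $\widetilde a=\Bor a_-$ in the lower half-plane.

For part 3, note that the rays going up from $0$ in the direction $\pi$ meet no turning point. So the canard values of the two chambers agree across that wall. They define one function for $0\le\arg\eps\le2\pi$, equal to $a_+$ on one edge and to $a_-$ on the other. Cauchy's formula on the slit disc, as in \cite[\S2.5]{M1}, gives
\[
a_{n+1}=-\frac1{2\pi i}\int_0^{\eps_0}(a_--a_+)\frac{d\eps}{\eps^{n+1}}+O(\eps_0^{-n}).
\]
Insert the series of Theorem~\ref{th:trans}. Each integral concentrates at $\eps=0$ as $n\to\infty$, and Euler's integral gives the stated estimates.\fin

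The case $k=1$ of Theorems~\ref{th:trans} and~\ref{th:vdp} gives back \eqref{eq:M}. Since $\widetilde a$ has infinitely many singularities, it satisfies no linear differential equation with polynomial coefficients. Hence the sequence $(a_n)$ satisfies no linear recurrence with polynomial coefficients.

\chapter{Generalisation}\label{ch:gen}

\section{Preliminaries}

We return to an arbitrary equation \eqref{eq:E} satisfying (H). Put $\chi(0)=1$ and $\chi(t)=0$ for the other turning points.

A \emph{step} is a pair $(t,t')$ of turning points with $R(t)\ne R(t')$. Its \emph{value} is $R(t)-R(t')$ and its \emph{degree} is $\chi(t')-\chi(t)$. For a finite family $\nu$ of steps, with repetitions allowed, let $Z(\nu)$ be the sum of the values, $|\nu|$ the sum of their moduli, and $\deg\nu$ the sum of the degrees. The set
\[
\Omega_L=\{Z(\nu)\ :\ |\nu|\le L,\ \deg\nu\ge1\}
\]
is finite for every $L$. This chapter proves the following theorem.

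\begin{Th}\label{th:gen}
Under the hypotheses {\rm(H)}, the canard series is resurgent. For every $L$, the function $\widetilde a$ continues analytically along every path of length less than $L$ that starts at $0$ and afterwards avoids $\Omega_L$.
\end{Th}

If $\Sigma=\{0,t\}$ and $\omega=R(t)\neq0$, then $Z(\nu)=\omega\deg\nu$. This gives:

\begin{Cor}\label{cor:two}
If $\Sigma=\{0,t\}$ and $\omega=R(t)\ne0$, then $\widetilde a$ extends holomorphically to the universal cover of $\CC\setminus\omega\NN^*$.
\end{Cor}

We give the Stokes data the following \emph{weights}: $\chi(t)$ for $\tau_t$, and $(1-k)\chi(t)$ for $\psi_{t,k}$. The weight of a monomial is the sum of the weights of its factors.

Fix a wall $\theta$ and a set $\Gen$ of moderate functions with weights. We say that $\phi$ has an \emph{expansion of weight $m$} in $\Gen$ if
\[
\phi\simeq\sum_\nu e^{-Z(\nu)/\eps}P_\nu\qquad\text{on }S_\theta .
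\]
Here $\nu$ runs over the families of steps whose values have argument $\theta$. Each $P_\nu$ is a polynomial in elements of $\Gen$, all of whose monomials have weight $m-\deg\nu$. We call $P_\emptyset$ the \emph{leading term}. Weights add under products. An expansion keeps its weight when elements of $\Gen$ are replaced by expansions of their own weights.

\section{The Stokes data across a wall}

Data formed with left rays only will be called \emph{left data}. A \emph{unit} is a product, possibly empty, of left multipliers.

\begin{Lem}\label{lem:wall}
Every Stokes datum of the wall $\theta$ has an expansion of its own weight in the left data. For a multiplier, the leading term is a unit. For a translation, it is a unit times a left translation with the same initial branches. The same holds with ``right'' in place of ``left''.
\end{Lem}

We first compute the effect of changing one ray of a datum at $t$, without changing its initial branch.

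\medskip
\emph{Changing a ray going up.} Suppose that $A$ and $\bar A$ first separate at $t'$, and let $A^*,\bar A^*$ be their parts beyond $t'$. Let $B^*$ be the ray from $t'$ that goes back along their common part to $t$ and continues with $B$. With $q=e^{-(R(t')-R(t))/\eps}$, invariance of $h_B\,dw$ gives
\[
\sigma:=H_{AB}(w_{\bar A})=q\,\tau_{t'}(A^*,\bar A^*;B^*),\qquad H_{\bar AB}=H_{AB}-\sigma .
\]
Writing $\psi=\psi_t(A;B,B')$, we obtain
\begin{equation}\label{eq:up}
\begin{aligned}
\tau_t(\bar A,A';B)&=\tau_t(A,A';B)-\sigma,\\
\psi_t(\bar A;B,B')(c)&=\psi(c+\sigma)-\psi(\sigma).
\end{aligned}
\end{equation}
A change of $A'$ is treated in the same way, because $\tau_t$ is antisymmetric in $A,A'$.

\medskip
\emph{Changing a ray going down.} Suppose that $B$ and $\bar B$ first separate at $t'$, and let $B^*,\bar B^*$ be their parts beyond $t'$. Let $A^*$ be the ray from $t'$ that goes back to $t$ and continues with $A$. Put $q=e^{-(R(t)-R(t'))/\eps}$ and
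\[
\Psi(c)=q^{-1}\psi_{t'}(A^*;B^*,\bar B^*)(qc)=\sum_{k\ge1}q^{k-1}\psi_{t',k}\,c^k .
\]
Transport from $t$ to $t'$ sends the whole disc $|w|<r$ exponentially close to $w_A$. So the identity $H_{A\bar B}=\Psi\circ H_{AB}$ holds on that whole disc. Hence
\begin{equation}\label{eq:down}
\begin{aligned}
\tau_t(A,A';\bar B)&=\Psi\bigl(\tau_t(A,A';B)\bigr),\\
\psi_t(A;B',\bar B)&=\Psi\circ\psi_t(A;B',B),\\
\psi_t(A;\bar B,B')&=\psi_t(A;B,B')\circ\Psi^{-1}.
\end{aligned}
\end{equation}
The inverse $\Psi^{-1}$ has the same form as $\Psi$, with $B^*$ and $\bar B^*$ exchanged.

\medskip
In both cases $q$ is exponentially small, and the germs $\psi$ are controlled on discs of radius $|\eps|^C$ (Lemma~\ref{lem:data}). So Taylor's formula turns \eqref{eq:up} and \eqref{eq:down} into expansions in the set of all data of the wall.

These expansions respect weights. To see this, give $c$ the weight $\chi(t)$, and give $q$ the degree of its step as weight. Then $\psi_t(c)$ has weight $\chi(t)$. So does $\sigma$, since $(\chi(t)-\chi(t'))+\chi(t')=\chi(t)$. So does each term of $\Psi(c)$, since
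\[
(k-1)\bigl(\chi(t')-\chi(t)\bigr)+(1-k)\chi(t')+k\chi(t)=\chi(t).
\]

In \eqref{eq:up}, the leading term is the datum before the change. In \eqref{eq:down}, it is that datum times a product of multipliers attached to the lower point $t'$. Any datum is obtained from a left datum by at most three changes.

Now argue by induction on the height $\Re(e^{-i\theta}R(t))$. Every datum has an expansion of its own weight in all the data, whose leading term is a unit times a left datum of the same kind with the same initial branches. Substitute these expansions repeatedly into the non-leading terms. After $j$ substitutions, data that are not left occur only in terms where $\nu$ has at least $j$ steps. The process therefore stabilises at each exponential order and gives the required expansion. The argument for right rays is the same.\fin

\section{The canard values across a wall}

For a chamber $I$, let $\Gen_I$ consist of the following functions of $\eps$:
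\begin{itemize}
\item the derivatives $\partial_a^j\phi(a_I(\eps),\eps)$, where $\phi$ is a datum of $I$ and $j\in\NN^p$; the weight is that of $\phi$ minus $|j|$;
\item the functions $1/\det\partial_aT_I(a_I(\eps),\eps)$, of weight $0$.
\end{itemize}
They are moderate on $S_I$. The only ones of positive weight are the undifferentiated translations at $0$, and these vanish by Lemma~\ref{lem:canard}. Therefore
\begin{equation}\label{eq:vanish}
\text{every monomial of positive weight in }\Gen_I\text{ is identically zero.}
\end{equation}

\begin{Lem}\label{lem:closed}
Let the wall $\theta$ separate $I$ from $I'$. Each component of $a_I-a_{I'}$ has an expansion of weight $1$ in $\Gen_{I'}$, with leading term $0$. Every element of $\Gen_I$ has an expansion of its own weight in $\Gen_{I'}$.
\end{Lem}

By Lemmas~\ref{lem:data} and~\ref{lem:wall}, we have $T_I\simeq\sum e^{-Z(\nu)/\eps}P_\nu$, an expansion of weight $1$ in the data of $I'$. Its leading term is $P_\emptyset=UT_{I'}$, where $U$ is a diagonal matrix of units. Such expansions can be differentiated in $a$, by Cauchy's formula.

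The difference $y=a_I-a_{I'}$ is exponentially small. Expand the equation $T_I(a_{I'}+y)=0$ in powers of $y$. Since $T_{I'}(a_{I'})=0$, we get
\[
-U\,\partial_aT_{I'}\;y\simeq\sum_{\nu\ne\emptyset\text{ or }|j|\ge2}e^{-Z(\nu)/\eps}\,\frac{\partial_a^jP_\nu}{j!}\,y^j ,
\]
with all coefficients evaluated at $a_{I'}$. The inverse of $U\partial_aT_{I'}$ has entries that are polynomials of weight $0$ in $\Gen_{I'}$. The coefficient $\partial_a^jP_\nu$ has weight $1-\deg\nu-|j|$. So the equation is homogeneous if $y$ is given the weight $1$. Solve it by successive substitution. Each substitution gains an exponentially small factor in the remainder, and we obtain the expansion of $y$.

For a datum $\phi$ of $I$, differentiate its expansion $j$ times, evaluate at $a_{I'}+y$, and apply Taylor's formula. Each additional derivative lowers the weight by one and comes with a factor $y$ of weight one. This gives the expansion of $\partial_a^j\phi(a_I)$.

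In particular, $\det\partial_aT_I(a_I)$ has an expansion of weight $0$, with leading term $\det U\det\partial_aT_{I'}$ at $a_{I'}$. The reciprocal of this term is a monomial in $\Gen_{I'}$. A geometric series then gives the expansion of $1/\det\partial_aT_I(a_I)$.\fin

\section{Continuation of the Borel transform}

We now prove Theorem~\ref{th:gen}, one component at a time. We use two kinds of terms.
\begin{itemize}
\item A \emph{principal term} is $\Bor a_I(\xi)$, with $\arg\xi\in I$. Near $0$ it equals the holomorphic germ $\widetilde a$.
\item An \emph{elementary term} is $\Bor\phi(\xi-Z(\nu))$, with $\arg(\xi-Z(\nu))\in I$. Here $\nu$ is a family of steps in any directions, and $\phi$ is a nonzero polynomial of weight $1-\deg\nu$ in $\Gen_I$.
\end{itemize}
By \eqref{eq:vanish}, every elementary term has $\deg\nu\ge1$.

Consider the finitely many lines $Z(\nu)+e^{i\theta}\mathbb R$, where $|\nu|\le L$ and $\theta$ is a wall. Take a polygonal path from $0$, of length less than $L$, that afterwards avoids $\Omega_L$ and has no side contained in one of these lines. It meets the lines at finitely many times.

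We claim that $\widetilde a$ continues along this path. More precisely, let $\xi$ be a point off the lines, reached after a length $s$. Then the continuation at $\xi$ is the sum of a principal term and finitely many elementary terms, each satisfying
\begin{equation}\label{eq:length}
|\nu|+|\xi-Z(\nu)|\le s .
\end{equation}

This is true at the start, and it persists between two meeting times. At a meeting point $\xi_0$ we treat each term separately. By \eqref{eq:length}, an elementary term has $Z(\nu)\in\Omega_L$, so $\xi_0\ne Z(\nu)$. If $\xi_0=0$, the principal term is holomorphic there and remains a principal term.

It remains to treat a term for which $\xi_0-Z(\nu)$ is nonzero and lies on a wall $\theta$. We take $\nu=\emptyset$ for the principal term. Lemma~\ref{lem:closed} expands the corresponding function in the next chamber. Apart from $a_{I'}$, the coefficient indexed by $\nu'$ has weight $1-\deg(\nu\cup\nu')$. So it vanishes unless $\deg(\nu\cup\nu')\ge1$. All the steps of $\nu'$ have the direction $\theta$. Hence, when $|\nu'|\le|\xi_0-Z(\nu)|$,
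\[
|\nu\cup\nu'|+|\xi_0-Z(\nu\cup\nu')|=|\nu|+|\xi_0-Z(\nu)|\le s .
\]
Thus the points $Z(\nu\cup\nu')$ that carry a nonzero coefficient and do not lie beyond $\xi_0$ belong to $\Omega_L$. In particular, $\xi_0$ is none of them. By Lemma~\ref{lem:cross}, the term extends through $\xi_0$. On the other side it is a finite sum of terms of the two kinds, and these satisfy \eqref{eq:length}. This proves the claim.

Finally, suppose that such a polygon has length $s$ and ends at a point $\xi$ off the lines. The claim applies along every radius of the disc with centre $\xi$ and radius $\min(\operatorname{dist}(\xi,\Omega_L),L-s)$. So the continuation is holomorphic on that disc.

Now take any path as in the theorem. We may straighten its initial part inside the disc of convergence of $\widetilde a$. The rest stays at a positive distance from $\Omega_L$. Inscribe in it a fine polygon, and move the vertices slightly off the lines. The discs around the vertices have radii bounded below, and they give the continuation along the path.\fin

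By \eqref{eq:Lienard}, we obtain in particular:

\begin{Cor}
Let $\varphi$ be any polynomial. The canard series of $\eps\ddot u+\varphi(u)\dot u+u=\alpha$ at any simple zero of $\varphi$ is resurgent.
\end{Cor}

\chapter{The Brusselator equation}\label{ch:bru}

\section{Normal form and inner equation}

We take the Brusselator equation in the form studied in \cite[Chapter 4]{M1}, with parameter $1+\eps a$:
\[
\eps VV'=\frac{2x(V-V_0)}{(1+x)^2}-\frac{\eps aV}{(1+x)^2}-\frac{2\eps V(V-V_0)}{1+x},
\qquad V_0=\frac1{2(1+x)^3}.
\]
The substitution $V=V_0(1+w)$ gives \eqref{eq:E}, with $N=w/(1+w)$ and
\[
f=4x(1+x),\qquad G=\frac{3+w}{1+x}-2a(1+x),\qquad a_1=\frac32 .
\]
The hypotheses (H) hold, $\Sigma=\{0,-1\}$ and $R(-1)=2/3$. The rays have the same arrangement as in Chapter~\ref{ch:vdp}. So \eqref{eq:exact}, \eqref{eq:Lagrange} and \eqref{eq:ratio} remain valid. In the estimates of \S\ref{sec:Phi} we now have
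\[
D_0=-\sqrt{2\pi\eps}\,\bigl(a-a_1+o(1)\bigr),\qquad \ell_0=\frac7{1+x}-4a(1+x),
\]
and the inner equation is
\[
\frac{dW}{d\zeta}=\frac W{1+W}+\frac{3+W}{2\zeta}.
\]

We compute its Stokes constant by the reduction used in \cite{M1}. Put $\zeta=-2X^2$ and $y=2X+(3+W)/(2X)$. Then $\mu=1/X$, as a function of $y$, satisfies $\mu'=\mu^2+2-y\mu$. So $\mu=-U'/U$, where $U''+yU'+2U=0$. This linear equation has the solutions
\[
U_\pm(y)=-\int_0^\infty s\,e^{-s^2/2\pm iys}\,ds=\frac1{y^2}+\frac3{y^4}+O(y^{-6})
\qquad\Bigl(\Bigl|\arg y\mp\frac\pi2\Bigr|<\frac{3\pi}4\Bigr).
\]
They give $y=2X+3/(2X)+O(X^{-3})$, hence $W=O(X^{-2})$ in these sectors. Thus $U_\pm$ corresponds to $W_\mp$.

We have $U_+-U_-=-i\sqrt{2\pi}\,ye^{-y^2/2}$. As $y\to+\infty$, the two functions $\mu$ therefore differ by a quantity equivalent to $-i\sqrt{2\pi}\,y^4e^{-y^2/2}$. Since $\mu'\sim-2/y^2$, their inverse functions differ by a quantity equivalent to $-\frac i2\sqrt{2\pi}\,y^6e^{-y^2/2}$. Finally $y^2/2=2X^2+3+o(1)$, so that
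\[
W_--W_+\sim-64\,i\sqrt{2\pi}\,e^{-3}X^7e^{-2X^2}.
\]

\section{Consequences for the canard series}

The analogue of \eqref{eq:transport} contains the factor $(1+x_M)^{-7}e^{-2a}$, where $1+x_M\sim\sqrt\eps\,X$. It gives
\[
D_1\sim-64\,i\sqrt{2\pi}\,e^{-3}\,\eps^{-7/2}e^{-2a}e^{-2/(3\eps)},
\qquad
\Phi(a)\sim-64\,i\,e^{-6}\,\eps^{-4}e^{-2(a-a_1)} .
\]
The rest of Chapter~\ref{ch:vdp} uses only this form of $\Phi$ and Corollary~\ref{cor:two}. We have therefore proved:

\begin{Th}
Theorems~\ref{th:trans} and~\ref{th:vdp} hold for the Brusselator equation, with
\[
\omega=\frac23,\qquad\beta=4,\qquad\lambda=-2,\qquad K=-64\,i\,e^{-6}.
\]
In particular, its Borel transform extends to the universal cover of $\CC\setminus\frac23\NN^*$, every point $2k/3$ with $k\ge1$ is singular, and
\[
a_n\sim\frac{108\,e^{-6}}{\pi}\,n^2\Bigl(\frac32\Bigr)^nn!\,.
\]
\end{Th}

The computation in \cite{M1} ends with $e^{-3}$ in place of $e^{-6}$. The additional factor comes from the constant term in $y^2/2=2X^2+3+o(1)$.

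\begin{thebibliography}{99}
\bibitem{BCDD} \'E. Beno\^it, J.-L. Callot, F. Diener, M. Diener, \emph{Chasse au canard}, Collect. Math. 31--32 (1981), 37--119.
\bibitem{BFSW} \'E. Beno\^it, A. Fruchard, R. Sch\"afke, G. Wallet, \emph{Solutions surstables des \'equations diff\'erentielles complexes lentes-rapides \`a point tournant}, Ann. Fac. Sci. Toulouse Math. 7 (1998), 627--658.
\bibitem{CD} M. Canalis-Durand, \emph{Formal expansion of van der Pol equation canard solutions are Gevrey}, in Dynamic Bifurcations, Lecture Notes in Math. 1493, Springer, 1991.
\bibitem{DDP} \'E. Delabaere, H. Dillinger, F. Pham, \emph{R\'esurgence de Voros et p\'eriodes des courbes hyperelliptiques}, Ann. Inst. Fourier 43 (1993), 163--199.
\bibitem{E} J. \'Ecalle, \emph{Les fonctions r\'esurgentes}, I--III, Publ. Math. Orsay, 1981--1985.
\bibitem{FS} A. Fruchard, R. Sch\"afke, \emph{Exceptional complex solutions of the forced van der Pol equation}, Funkcial. Ekvac. 42 (1999), 201--223.
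\bibitem{FS2} A. Fruchard, R. Sch\"afke, \emph{Composite Asymptotic Expansions}, Lecture Notes in Math. 2066, Springer, 2013.
\bibitem{KS} M. Kontsevich, Y. Soibelman, \emph{Analyticity and resurgence in wall-crossing formulas}, Lett. Math. Phys. 112 (2022).
\bibitem{LR} M. Loday-Richaud, \emph{Divergent Series, Summability and Resurgence II}, Lecture Notes in Math. 2154, Springer, 2016.
\bibitem{MR} J. Martinet, J.-P. Ramis, \emph{Probl\`emes de modules pour des \'equations diff\'erentielles non lin\'eaires du premier ordre}, Publ. Math. IH\'ES 55 (1982), 63--164.
\bibitem{M1} \'E. Matzinger, \emph{\'Etude d'\'equations diff\'erentielles ordinaires singuli\`erement perturb\'ees au voisinage d'un point tournant}, thesis, arXiv:math/0102079.
\bibitem{M2} \'E. Matzinger, \emph{\'Etude des solutions surstables de l'\'equation de Van der Pol}, Ann. Fac. Sci. Toulouse Math. 10 (2001), 713--744.
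\bibitem{M3} \'E. Matzinger, \emph{Asymptotic behaviour of solutions near a turning point: the example of the Brusselator equation}, J. Differential Equations 220 (2006).
\bibitem{P} P. Pavis d'Escurac, \emph{The Borel transform of canard values and its singularities}, in Formal and Analytic Solutions of Diff. Equations, Springer Proc. Math. Stat. 256, 2018.
\end{thebibliography}

\end{document}
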